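\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\argmin}{Argmin}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gpu}{\widehat{g}_{PU}}
\newcommand{\eqnref}[1]{Eq.~\eqref{#1}}

\title{A short proof of the risk bound for PU learning\\ under Selected At Random assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In positive-unlabeled learning (PU learning), some of the positive training instances carry a label and all other instances carry none. Coudray, Keribin, Massart and Pamphile bounded the excess risk of propensity-weighted empirical risk minimization over a VC class, allowing the labeling probability to vary with the covariates. We give a short proof of their theorem directly from Sauer's lemma. It needs no concentration inequality for suprema, no peeling, no fixed point equation, and no covering or packing numbers. Instead, we reveal the labels of a maximizer at random points and take conditional expectations. The fast and slow rates follow from a single inequality, with an explicit constant and a slightly smaller logarithmic factor.
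\end{abstract}

\section{Introduction}

A binary classifier is usually trained on instances whose classes are known. In \emph{PU learning}, the data only certify that some instances are positive, and an instance without a label may belong to either class. Medical records are an example: a diagnosis establishes a disease, while the lack of a diagnosis does not exclude it.

Two labeling mechanisms are commonly considered. Under the Selected Completely At Random (SCAR) assumption, all positive instances have the same chance of receiving a label \citep{EN08}, and the risk can be estimated without bias by reweighting \citep{PNS14}. Under the Selected At Random (SAR) assumption, this chance, called the \emph{propensity}, is a function of the covariates. \citet{BRD19} extended the reweighting to that case. Sample size bounds for other PU models, with unknown class prior, are given by \citet{MB25}.

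\citet{CKMP22} determined how the propensity affects the rate of convergence. Consider $n$ observations, a class of VC dimension $V$, a propensity at least $e_m$ and a noise margin $h$. Their main theorem bounds the excess risk of the reweighted empirical risk minimizer by a multiple of $\sqrt{V/(ne_m)}$ and, up to a logarithm, of $V/(ne_mh)$. The proof applies the general theorem of \citet{MN06}, which rests on Talagrand's concentration inequality and on peeling. Its hypotheses are checked by chaining and by the packing bound of \citet{H95}.

Offset Rademacher averages provide a lighter way to obtain fast rates. They were developed for the square loss by \citet{LRS15}, and for classification under a noise margin by \citet{ZH16}. They remove the need for Talagrand's inequality, but these works still rely on covering or packing numbers to estimate them sharply.

Here we prove the theorem of \citet{CKMP22} in full, quoting only Sauer's lemma. The reduction to an offset average follows \citet{LRS15}. Our contribution is the way this average is bounded. We reveal $m$ randomly chosen labels of the classifier that maximizes the offset sum. Few label patterns are possible, and this has two consequences: the revealed labels say little about the random signs, and they predict the remaining labels well. The Cauchy--Schwarz inequality turns these two facts into the desired bound.

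Sections~\ref{context} and~\ref{pu} fix the notation for standard classification and for PU learning. Section~\ref{results} states the theorem and relates the proof to earlier arguments, and Section~\ref{conclusion} concludes. The complete proof is in Appendix~\ref{proof}.

\section{Standard classification setting}\label{context}

This section collects the definitions and the one combinatorial result that we use.

\subsection{General setting}

Let $(X,Y)$ be a random pair in $\R^d\times\{0,1\}$ and let $\eta(x)=\P(Y=1\mid X=x)$. A classifier is a measurable map $g:\R^d\to\{0,1\}$. Its risk is
\[
R(g)=\P(g(X)\neq Y)=\E\big[\eta(X)-g(X)(2\eta(X)-1)\big].
\]
The risk is smallest for the Bayes classifier $g^*=\ind{\eta\geq 1/2}$, and the excess risk of $g$ is
\begin{equation}\label{excess}
\ell(g,g^*)=R(g)-R(g^*)=\E\big[\,|2\eta(X)-1|\,\ind{g(X)\neq g^*(X)}\big].
\end{equation}

\subsection{VC classes}

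A set of $k$ points is \emph{shattered} by a class of binary functions if the class realizes all $2^k$ labelings of these points. The \emph{VC dimension} is the largest size of a shattered set. Like \citet{CKMP22}, we work throughout with a class $\G$ of classifiers that contains $g^*$ and has finite VC dimension $V$. If $V=0$, then $\G=\{g^*\}$ and the excess risk vanishes, so we take $V\geq1$. For integers $m\geq V$, put
\[
H_m=V\Big(1+\log\frac mV\Big).
\]
Sauer's lemma \citep{S72} states that, on any $m$ points (distinct or not), a class of VC dimension at most $V$ realizes at most $\sum_{k\leq V}\binom mk$ labelings. For $m\geq V$,
\begin{equation}\label{sauer}
\sum_{k\leq V}\binom mk\leq\Big(\frac mV\Big)^V\Big(1+\frac Vm\Big)^m\leq\exp(H_m).
\end{equation}

\section{PU learning context}\label{pu}

The class $Y$ is now hidden, and we observe a label $S\in\{0,1\}$ such that
\[
\P(S=1\mid Y=1,X=x)=e(x),\qquad \P(S=1\mid Y=0,X=x)=0.
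\]
The function $e$ is the propensity. Thus $\P(S=1\mid X)=e(X)\eta(X)$. The training sample consists of $n$ independent copies $Z_i=(X_i,S_i)$ of $Z=(X,S)$.

When the propensity of the labeled instances is known, one can compute the loss of \citet{BRD19},
\begin{equation}\label{loss}
r_{SAR}(g,(x,s))=\frac{\ind{s=1}}{e(x)}\big(2\,\ind{g(x)\neq1}-1\big)+\ind{g(x)\neq0}
=\frac{s}{e(x)}-g(x)\Big(\frac{2s}{e(x)}-1\Big).
\end{equation}
Its expectation is $R(g)$. The estimator under study is any
\[
\gpu\in\argmin_{g\in\G}\ \frac1n\sum_{i=1}^n r_{SAR}(g,Z_i).
\]

\section{Main result}\label{results}

We state the upper bound first, and then compare its proof with earlier ones.

\subsection{The upper bound on the excess risk under SAR assumption}

The two assumptions are those of \citet{CKMP22}.
\begin{enumerate}
\item[$(A_1)$] \emph{Separability.} Some countable $\G'\subset\G$ has the following property: for each $g\in\G$, the function $r_{SAR}(g,\cdot)$ is the pointwise limit of a sequence $r_{SAR}(g_k,\cdot)$ with $g_k\in\G'$.
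\item[$(A_2)$] \emph{Massart noise.} For some $h>0$, we have $|2\eta(x)-1|\geq h$ at every $x\in\R^d$.
\end{enumerate}

\begin{theorem}[Upper risk bound under SAR assumption]\label{th1}
Assume $(A_1)$, $(A_2)$ and $e(\cdot)\geq e_m>0$. Then, with $\kappa_1=337$,
\begin{equation}\label{upper}
\E\big[\ell(\gpu,g^*)\big]\leq\kappa_1\left[\frac{V}{n\,e_m\,h}\left(1+\log\Big(\frac{n\,e_m\,h^2}{V}\vee1\Big)\right)\wedge\sqrt{\frac{V}{n\,e_m}}\,\right].
\end{equation}
\end{theorem}

\paragraph*{Remarks:}
Theorem~1 of \citet{CKMP22} is \eqnref{upper} with an unspecified absolute constant and with $nh^2/V$ inside the logarithm. Since $e_m\leq1$, it follows from the statement above. The sample size and the propensity now enter only through the product $ne_m$. The same is true of the minimax lower bounds of that paper, which are separate results and are not reproved here. For $e_m=1$, we recover the bound of \citet{MN06} for VC classes.

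\subsection{Comparison with earlier proofs}

Besides the general theorem of \citet{MN06}, the original proof uses symmetrization, a chaining lemma, and Haussler's bound transferred to a weighted class. It then solves a quadratic inequality to control a random radius, and estimates the solution of a fixed point equation once for each rate.

The shortest alternative that we can assemble from the literature starts with offset symmetrization, as we do. It then applies the offset chaining lemma of \citet{LRS15} together with the packing bound of \citet{D78} or \citet{H95}. Written out, this route has to prove the packing bound, build nets at all scales, move the quadratic term to the coarsest net, bound the links between nets, and evaluate an entropy integral.

Proposition~\ref{offset} replaces this whole part by two short estimates and a geometric series. The series is still a form of chaining. The saving has two sources. First, a net must approximate every classifier, whereas we approximate only the maximizer, and only in mean square. Second, our approximations are nested orthogonal projections, so Cauchy--Schwarz handles both the links and the quadratic term.

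The ingredients have precedents. Sampling coordinates in order to apply Sauer's lemma is the idea behind the packing bound of \citet{D78}, and predicting a random coordinate from others is central in \citet{H95}. Step (ii) below is an averaged form of the level-one inequality of Boolean analysis \citep[see][]{OD14}, proved by the finite class computation of \citet{LRS15}. Step (iii) is a Bayesian learning curve bound of the kind studied by \citet{HKS94}, obtained from the halving algorithm \citep[see][]{L88}. Chaining at a random index is developed by \citet{AAV18} and \citet{ZTL22}, and \citet{Za26} relates Gaussian suprema to Bayesian estimation errors. Closest to our argument, \citet{Zo26} chains along conditional means of a Rademacher maximizer for partial concept classes. There, the conditioning is on elements of covers whose size is bounded by a separate theorem. We are not aware of an earlier proof that conditions on randomly revealed labels and so dispenses with covers.

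\section{Conclusion}\label{conclusion}

Both rates for PU learning under SAR assumption follow from Sauer's lemma by an elementary argument. The labeling mechanism enters only through the conditional mean, the conditional second moment and the range of one weight (\eqnref{moments}). The proof therefore applies to any reweighted loss whose excess has the form \eqref{factor} with a weight satisfying such bounds. It controls the expected excess risk for a known propensity. Deviation bounds and estimated propensities would require further work.

\appendix

\section{Proof of Theorem~\ref{th1}}\label{proof}

Subsection~\ref{general} bounds the offset Rademacher average of a weighted VC class. Subsection~\ref{reduction} shows that such an average controls the excess risk in PU learning. Subsection~\ref{rates} deduces the two rates.

We write $x\cdot y$ and $|x|$ for the Euclidean inner product and norm. Let $\eps=(\eps_1,\dots,\eps_n)$ be uniform on $\{-1,1\}^n$ and independent of the sample. For a nonempty $\B\subset\{0,1\}^n$, a vector $u\in\R^n$ and $\lambda>0$, define
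\[
M_\lambda(\B,u)=\E_\eps\Big[\max_{b\in\B}\sum_{i=1}^n(\eps_iu_i-\lambda u_i^2)\,b_i\Big].
\]

\subsection{General upper bound on offset Rademacher averages}\label{general}

\begin{proposition}\label{offset}
Suppose that $\B$, seen as a class of functions on $\{1,\dots,n\}$, has VC dimension at most $V$. Then, for every integer $m\geq V$,
\[
M_\lambda(\B,u)\leq H_m\Big(\frac1{2\lambda}+\frac{16\,|u|}{\sqrt m}\Big).
\]
\end{proposition}

\begin{proof}
We may assume $u\neq0$. We (i) reveal random labels of the maximizer, show that they (ii) say little about $\eps$ and (iii) nearly determine the maximizer, and (iv) combine these two facts.

\medskip\noindent\textbf{(i)}
For random vectors, write $\langle\xi,\zeta\rangle=\E[\xi\cdot\zeta]$ and $\|\xi\|^2=\E|\xi|^2$. Let $\beta=\beta(\eps)\in\B$ attain the maximum, with ties broken by a fixed rule, and let $a=(u_i\beta_i)_{i\leq n}$. Then
\[
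M_\lambda(\B,u)=\langle\eps,a\rangle-\lambda\|a\|^2.
\]
Independently of $\eps$, draw an i.i.d.\ sequence of indices $I=(I_1,I_2,\dots)$ with $\P(I_k=i)=u_i^2/|u|^2$, and put $B_k=\beta_{I_k}$. For $k\geq0$, let $\E_k$ be the conditional expectation given the whole sequence $I$ and the labels $B_1,\dots,B_k$. The $\E_k$ are orthogonal projections onto increasing subspaces.

Explicitly, if $\xi$ is a function of $\eps$, then $\E_k\xi$ is its average over the sign vectors $\eps'$ for which $\beta(\eps')$ agrees with $\beta(\eps)$ at $I_1,\dots,I_k$. In particular, $\E_k\xi$ depends only on $(\eps,I_1,\dots,I_k)$.

For $m\geq V$, the word $(B_1,\dots,B_m)$ belongs to the list
\[
\mathcal L_m=\{(b_{I_1},\dots,b_{I_m}):b\in\B\}.
\]
This list is determined by $I$. By Sauer's lemma and \eqnref{sauer}, it has at most $\exp(H_m)$ elements.

\medskip\noindent\textbf{(ii)}
We claim that, for all $m\geq V$,
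\begin{equation}\label{signs}
\|\E_m\eps\|^2\leq 2H_m.
\end{equation}
Condition on $I$ throughout this step. The vector $\zeta=\E_m\eps$ then takes its values in a fixed set $T$ of at most $\exp(H_m)$ points, and $\E[\eps\cdot\zeta]=\E|\zeta|^2$. By Jensen's inequality and $\cosh x\leq\exp(x^2/2)$,
\[
\tfrac12\,\E|\zeta|^2=\E\big[\eps\cdot\zeta-\tfrac12|\zeta|^2\big]
\leq\log\sum_{y\in T}\E\exp\big(\eps\cdot y-\tfrac12|y|^2\big)\leq H_m.
\]
Averaging over $I$ gives \eqnref{signs}.

\medskip\noindent\textbf{(iii)}
We claim that, for all $m\geq V$,
\begin{equation}\label{labels}
\|a-\E_ma\|^2\leq \frac{2H_m\,|u|^2}{m}.
\end{equation}
Knowing $I$, guess $B_1,\dots,B_m$ in turn. The guess $\widehat B_{k+1}$ is the majority vote among the words of $\mathcal L_m$ that begin with $B_1,\dots,B_k$, with ties resolved as $0$. Each wrong guess eliminates at least half of the remaining words, and the true word is never eliminated. Hence at most $H_m/\log2\leq2H_m$ guesses are wrong.

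By (i), the index $I_{k+1}$ is independent of $\beta-\E_k\beta$. Also $\E_kB_{k+1}=(\E_k\beta)_{I_{k+1}}$, because $\E_k$ conditions on $I$. Therefore
\[
\frac{\|a-\E_ka\|^2}{|u|^2}
=\sum_{i=1}^n\frac{u_i^2}{|u|^2}\,\E\big[(\beta_i-\E_k\beta_i)^2\big]
=\E\big[(B_{k+1}-\E_kB_{k+1})^2\big]
\leq\P\big(\widehat B_{k+1}\neq B_{k+1}\big).
\]
The inequality holds because $\E_kB_{k+1}$ is the best mean square predictor of $B_{k+1}$ from $(I,B_1,\dots,B_k)$, and $\widehat B_{k+1}$ is one such predictor. The left side is non-increasing in $k$, so summing over $k=0,\dots,m-1$ gives \eqnref{labels}.

\medskip\noindent\textbf{(iv)}
Let $m_j=4^jm$. By \eqnref{labels}, $\|a-\E_{m_j}a\|\to0$. Since $\E_{m_{j+1}}a-\E_{m_j}a=\E_{m_{j+1}}(a-\E_{m_j}a)$ and the projections are self-adjoint, telescoping yields
\[
\langle\eps,a\rangle=\langle\E_m\eps,a\rangle+\sum_{j\geq0}\big\langle\E_{m_{j+1}}\eps,\ a-\E_{m_j}a\big\rangle.
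\]
By Cauchy--Schwarz and \eqnref{signs}, the first term is at most
\[
\sqrt{2H_m}\,\|a\|\leq\lambda\|a\|^2+\frac{H_m}{2\lambda}.
\]
For the series, note that $H_{m_j}\leq H_{m_{j+1}}=H_m+(j+1)V\log4\leq\big(1+\frac32(j+1)\big)H_m$. By Cauchy--Schwarz, \eqnref{signs} and \eqnref{labels}, the series is at most
\[
\sum_{j\geq0}\frac{2H_{m_{j+1}}|u|}{\sqrt{m_j}}
\leq\frac{2H_m|u|}{\sqrt m}\sum_{j\geq0}\frac{1+\frac32(j+1)}{2^j}
=\frac{16H_m|u|}{\sqrt m}.
\]
Adding the two bounds and subtracting $\lambda\|a\|^2$ proves the proposition.
\end{proof}

\subsection{Reduction to an offset average in PU learning setting}\label{reduction}

For a function $f$ of $z=(x,s)$, write $Pf=\E f(Z)$ and $P_nf=\frac1n\sum_if(Z_i)$. By \eqnref{loss},
\begin{equation}\label{factor}
r_{SAR}(g,\cdot)-r_{SAR}(g^*,\cdot)=w\,b_g,
\end{equation}
where
\[
b_g(x)=\ind{g(x)\neq g^*(x)},\qquad w(x,s)=(2g^*(x)-1)\Big(\frac{2s}{e(x)}-1\Big).
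\]
From $\E[S\mid X]=e(X)\eta(X)$ and $e_m\leq e(\cdot)\leq1$, we get
\begin{equation}\label{moments}
\E[w\mid X]=|2\eta(X)-1|,\qquad
\E[w^2\mid X]=1+4\eta(X)\Big(\frac1{e(X)}-1\Big)\leq\frac4{e_m},\qquad
|w|\leq\frac2{e_m}.
\end{equation}
In particular, $P(wb_g)=\ell(g,g^*)$ by \eqnref{excess}.

Taking $s=0$ in $(A_1)$ shows that each $g\in\G$ is a pointwise limit of elements of $\G'$. By dominated convergence, the suprema below are unchanged when restricted to $\G'$, so they are measurable. This is our only use of $(A_1)$.

\begin{proposition}\label{sym}
Let $t\in(0,1]$, $\lambda=te_m/32$ and $v=w-2\lambda w^2$. Put $u=(v(Z_i))_{i\leq n}$ and $\B=\{(b_g(X_i))_{i\leq n}:g\in\G\}$. Under the assumptions of Theorem~\ref{th1},
\[
\E\big[\ell(\gpu,g^*)\big]\leq(t-h)_++\frac4n\,\E\big[M_\lambda(\B,u)\big]
\qquad\text{and}\qquad
\E|u|\leq3\sqrt{\frac n{e_m}}.
\]
\end{proposition}

\begin{proof}
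Since $2\lambda|w|\leq1/8$, we have $v^2\leq2w^2$. Hence $\E|u|^2\leq8n/e_m$, which gives the second claim.

By \eqnref{excess} and $(A_2)$, $h\,Pb_g\leq\ell(g,g^*)$. Together with \eqnref{moments} and $Pb_g\leq1$, this gives
\[
4\lambda P(w^2b_g)\leq\tfrac t2\,Pb_g\leq\tfrac12\big[\ell(g,g^*)+(t-h)_+\big].
\]
Put $f_g=vb_g$. For $g=\gpu$ we have $P_n(wb_g)\leq0$, because $g^*\in\G$. For this $g$, therefore,
\begin{align*}
\tfrac12\big[\ell(g,g^*)-(t-h)_+\big]
&\leq(P-P_n)(wb_g)-4\lambda P(w^2b_g)\\
&=(P-P_n)(vb_g)-2\lambda(P+P_n)(w^2b_g)\\
&\leq(P-P_n)f_g-\lambda(P+P_n)f_g^2.
\end{align*}
Bound the last line by its supremum over $\G$ and take expectations. By Jensen's inequality, $P$ may be replaced by the empirical measure of an independent copy $Z_1',\dots,Z_n'$ of the sample:
\[
\tfrac12\big[\E\,\ell(\gpu,g^*)-(t-h)_+\big]
\leq\frac1n\,\E\sup_{g\in\G}\sum_{i=1}^n\Big[\big(f_g(Z_i')-f_g(Z_i)\big)-\lambda f_g(Z_i')^2-\lambda f_g(Z_i)^2\Big].
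\]
Exchanging $Z_i$ and $Z_i'$ preserves the joint law and the quadratic part, and changes the sign of the $i$th difference. We may thus multiply that difference by $\eps_i$, for each $i$, without changing the expectation. Now take separate suprema over the terms in $Z_i'$ and the terms in $Z_i$. As $-\eps$ has the same law as $\eps$, each of the two suprema has expectation
\[
\E\sup_{g\in\G}\sum_{i=1}^n\big[\eps_if_g(Z_i)-\lambda f_g(Z_i)^2\big]=\E\big[M_\lambda(\B,u)\big].
\]
This gives the first claim.
\end{proof}

\subsection{Upper bounds on the risk}\label{rates}

The set $\B$ of Proposition~\ref{sym} is obtained by restricting $\G$ to the sample and flipping the coordinates where $g^*(X_i)=1$. Its VC dimension is therefore at most $V$, and Proposition~\ref{offset} applies conditionally on the sample. Writing $N=ne_m$, we obtain for all $t\in(0,1]$ and all integers $m\geq V$:
\[
\E\big[\ell(\gpu,g^*)\big]\leq(t-h)_++H_m\Big(\frac{64}{Nt}+\frac{192}{\sqrt{Nm}}\Big).
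\]
Choose $m=V\vee\lfloor Nt^2\rfloor$, so that $Nt^2/2\leq m\leq V\vee Nt^2$. Since $64+192\sqrt2\leq336$,
\begin{equation}\label{master}
\E\big[\ell(\gpu,g^*)\big]\leq(t-h)_++\frac{336\,V}{Nt}\left(1+\log\Big(\frac{Nt^2}{V}\vee1\Big)\right).
\end{equation}

\paragraph*{First bound.} Assumption $(A_2)$ forces $h\leq1$. Taking $t=h$ in \eqnref{master} gives the first term of the minimum in \eqnref{upper}.

\paragraph*{Second bound.} If $V\leq N$, take $t=\sqrt{V/N}$. The right side of \eqnref{master} is then at most $337\sqrt{V/N}$. If $V>N$, the same bound holds because $\ell\leq1$. This proves Theorem~\ref{th1}.\hfill$\blacksquare$

\end{document}
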